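# Vortex NOON states in a harmonic trap: preparation in a time independent of the atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to entangle two opposite vortices of $N$ bosons in a two-dimensional harmonic trap, keeping every oscillator orbital. Existing proposals reduce the gas to two p orbitals. We first prove that this reduction fails: for $N\ge3$, no harmonic control turns a p-orbital vortex condensate into the p-orbital NOON state with fidelity above $6/7$. The obstruction comes from the center of mass and disappears for the yrast vortices, which carry the same angular momenta $\pm N\hbar$. In the weak-coupling regime, we construct a pulsed trap anisotropy whose averaged Hamiltonian has an explicit ground state and a gap bounded below uniformly in $N$. A sweep of duration less than $T$ then creates the yrast NOON state with infidelity $O[(\hbar/UT)^2]$, where $U$ is the pair interaction energy and the constant does not depend on $N$. Reversing the sweep gives a rotation measurement at the Heisenberg limit.

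## I. Introduction

A NOON state of $N$ particles estimates a phase with an uncertainty proportional to $1/N$ [1]. If its two components circulate in opposite directions, that phase measures a rotation. Dengis, Dupont, Schlagheck and Goldman [2] proposed such a sensor based on the orbitals $\mathrm p_x\pm i\mathrm p_y$ of a weakly anisotropic harmonic trap. Within a two-mode Bose–Hubbard model, they found fast preparations by counterdiabatic driving for $N\le8$, and a fidelity of $0.976$ at $N=10$ by resonance- and chaos-assisted tunneling. Vortex–antivortex cats also occur in the tunneling model of Watanabe and Pethick [3], and cat-like states have been studied at vortex nucleation [4].

For effective qubits, much faster constructions are known. One-axis twisting creates a maximally entangled state in a time independent of $N$ [5]. Programmable all-to-all couplings reach the optimal time $O(\log N/N)$ [6,7]. A harmonic trap, however, is not a collection of qubits. Its levels are equally spaced, so two p atoms scatter resonantly into the s and d orbitals. This process is familiar from optical lattices, where anharmonicity suppresses it [8]. In a harmonic trap it survives however weak the interaction is.

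In this work we solve the preparation problem with all orbitals retained. We show that Kohn's theorem [9] limits every harmonic protocol for the p-orbital NOON state, including those of Ref. [2], to a fidelity of $6/7$. We then replace the p-orbital condensates by the interacting vortex states of Refs. [10–12]. Using only anisotropy and rotation, their NOON superposition can be prepared for every $N\ge3$, with arbitrarily small error, in a time independent of $N$.

The construction draws on earlier ideas. Adiabatic cat preparation goes back at least to Ref. [13]. Factorized Hamiltonians with explicit ground states were used for collective spins in Ref. [14] and for Kerr oscillators in Ref. [15]. Reshaping an interaction by pulses is standard [16]. What is new here is an exactly solvable path for the full orbital problem, together with gap and error bounds that are uniform in $N$.

Section II introduces the model, the obstruction and the sensor. Section III presents the protocol and its readout. The appendices contain the longer proofs.

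## II. Bosonic vortices with all orbitals retained

### A. System and resonant model

We consider $N\ge3$ bosons of mass $m$ with a repulsive contact interaction of strength $g$. The trap has frequencies $\omega_{x,y}=\omega\mp\Delta/2\hbar$ and rotates at the rate $\Omega$. Let $\mathbf a_i=(a_{ix},a_{iy})$ be the oscillator ladder operators of atom $i$, and let $K_\mu=\sum_ia_{i\mu}^\dagger a_{i\mu}$ and $K=K_x+K_y$. The operators $J_x=(K_x-K_y)/2$ and $J_z=L_z/2\hbar$ generate an SU(2) algebra.

The center-of-mass and relative modes are

$$\mathbf A=\frac1{\sqrt N}\sum_i\mathbf a_i,\qquad \mathbf d_{ij}=\frac{\mathbf a_i-\mathbf a_j}{\sqrt2}.$$

For each pair we write $n=d_x^\dagger d_x+d_y^\dagger d_y$ and $j=(d_x^\dagger d_x-d_y^\dagger d_y)/2$. Bose symmetry makes $n$ even.

As in Ref. [2], interactions and controls are weak compared with $\hbar\omega$, so we discard the terms that change $K$. We make no further truncation. The contact interaction acts only on relative states of zero angular momentum. Each even level $n$ contains one such state, proportional to $(d_x^{\dagger2}+d_y^{\dagger2})^{n/2}|0\rangle$, and its density at the origin is $m\omega/2\pi\hbar$ for every $n$. If $P_{ij}$ projects onto these states, then up to the conserved term $\hbar\omega K$,

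$$H=uV-\Delta J_x-2\hbar\Omega J_z,\qquad V=\sum_{i<j}P_{ij},\qquad u=\frac{gm\omega}{2\pi\hbar}.\tag{1}$$

Projecting Eq. (1) onto the p orbitals gives the model of Ref. [2], with $u=4U/3$. That projection omits the resonant process $\mathrm p_+\mathrm p_+\to\mathrm s\,\mathrm d_{+2}$. Its matrix element is $u/2$, as large as the interaction energy that is kept.

### B. A bound on p-orbital NOON states

Let $|N,0\rangle$ and $|0,N\rangle$ have all atoms in $\mathrm p_+$ and $\mathrm p_-$, respectively. The following statement does not use the weak-coupling approximation.

**Theorem 1.** *Let all atoms feel the same time-dependent one-body Hamiltonian, a quadratic form in position and momentum, and let the interaction depend only on relative positions. If $N\ge3$ and $|\psi(0)\rangle=|N,0\rangle$, then at all times and for every $\varphi$,*

$$\tfrac12\left|\left(\langle N,0|+e^{-i\varphi}\langle0,N|\right)|\psi(t)\rangle\right|^2\le\tfrac67 .\tag{2}$$

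The reason is that one center-of-mass mode is empty in $|N,0\rangle$. Since the center of mass evolves linearly, some mode remains empty forever. The NOON state populates every such mode appreciably (Appendix A).

Anisotropy, rotation and the complex couplings of Ref. [2] all satisfy the hypothesis. The near-unit fidelities of the two-mode model therefore cannot be attained in a harmonic trap.

### C. Rotation sensing with yrast NOON states

We avoid the obstruction by keeping the center of mass in its ground state. Let $\mathcal S$ be the finite-dimensional space of bosonic states with $K=N$ that are annihilated by $\mathbf A$. It is invariant under Eq. (1). Expanding the pair sums gives, on $\mathcal S$,

$$\sum_{i<j}n_{ij}=\frac{N^2}2,\qquad\sum_{i<j}j_{ij}=\frac N2J_x.\tag{3}$$

For a complex unit vector $\mathbf e$, define the normalized state

$$\Psi_{\mathbf e}\propto\prod_{i=1}^N\mathbf e\cdot\left(\mathbf a_i^\dagger-\mathbf A^\dagger/\sqrt N\right)|0\rangle\in\mathcal S,\tag{4}$$

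with a positive prefactor. The choices $\mathbf e=(1,\pm i)/\sqrt2$ give the yrast vortices $\Psi_\pm$, the lowest states with $L_z=\pm N\hbar$ [10–12]. They are the components of $|N,0\rangle$ and $|0,N\rangle$ with no center-of-mass excitation. On average, at least $N-2$ of their atoms occupy $\mathrm p_\pm$ (Appendix B4). We write $\Psi_x$ for the state with $\mathbf e=(1,0)$.

Our initial state is $\Psi_+$, the single-vortex state of the rotating gas, and our target is

$$\Psi_{\rm NOON}=(\Psi_++\Psi_-)/\sqrt2.\tag{5}$$

Both components are exact eigenstates of $V$, with eigenvalue $N(N-2)/4$. At $\Delta=0$, an interrogation of duration $T_{\rm s}$ therefore imprints the relative phase $2N\Omega T_{\rm s}$ without leakage. The quantum Fisher information for $\Omega T_{\rm s}$ is $4N^2$, the largest value possible on $\mathcal S$.

## III. Fast creation of vortex NOON states

### A. Pulsed anisotropy and exact ground states

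The operators $J$ act on Eq. (4) by rotating $\mathbf e$. Two short pulses, with $\int\Delta\,dt=\pi\hbar/2$ and then $\int\Omega\,dt=\pi/4$, turn $\Psi_+$ into $\Psi_x$. From then on we control only the anisotropy.

For $\alpha\in[0,\pi/4]$, we apply the bias $\Delta_0=(Nu/4)\cos2\alpha$ and repeat the following cycle of duration $\tau$:

1. Wait for a time $\tau(1+\sin2\alpha)/2$.
2. Apply an anisotropy kick $e^{i\pi J_x/2}$.
3. Wait for a time $\tau(1-\sin2\alpha)/2$.
4. Apply the inverse kick.

Between the kicks, $V$ acts as $V'=e^{-i\pi J_x/2}Ve^{i\pi J_x/2}=\sum_{i<j}P'_{ij}$. The projector $P'$ is obtained from $P$ by the substitution $d_y^{\dagger2}\to-d_y^{\dagger2}$. By Eq. (3), the cycle-averaged Hamiltonian on $\mathcal S$ is $u[H_\alpha+N(N-2)/4]$, where

$$H_\alpha=\sum_{i<j}h_{ij},\qquad h=\frac{1+\sin2\alpha}2P+\frac{1-\sin2\alpha}2P'-\frac{\cos2\alpha}2\,j+\frac n2-1.\tag{6}$$

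The bias has been chosen to make $h$ nonnegative. In the Cartesian Fock basis of the relative mode,

$$h=0\ \ (n=0),\qquad h=|t\rangle\langle t|\ \ (n=2),\qquad h\ge\frac n{40}\ \ (n\ge4),\tag{7}$$

with $|t\rangle=\sin\alpha\,|2,0\rangle+\cos\alpha\,|0,2\rangle$.

The first two statements follow by substitution, since at $n=2$ the operators $P$ and $P'$ project onto $(|2,0\rangle\pm|0,2\rangle)/\sqrt2$. For $n\ge6$, the bound $j\le n/2$ gives $h\ge n/4-1\ge n/12$. For $n=4$ we have $2h\ge P+1-|4,0\rangle\langle4,0|$ and $\langle4,0|P|4,0\rangle=3/8$. Hence $2h\ge1-\sqrt{5/8}>1/5$.

In the state (4), the relative mode of any pair is in a combination of $|0\rangle$ and $(\mathbf e\cdot\mathbf d^\dagger)^2|0\rangle$. The latter is orthogonal to $|t\rangle$ when $e_x^2\sin\alpha+e_y^2\cos\alpha=0$. Every term of $H_\alpha$ therefore annihilates

$$\psi_\alpha\propto\Psi_{\mathbf e_+}+\Psi_{\mathbf e_-},\qquad\mathbf e_\pm\propto\left(\sqrt{\cos\alpha},\,\pm i\sqrt{\sin\alpha}\right).\tag{8}$$

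This family of exact ground states runs from $\psi_0=\Psi_x$ to $\psi_{\pi/4}=\Psi_{\rm NOON}$. At $\alpha=\pi/4$ the drive switches off and $H_\alpha=V-N(N-2)/4$.

### B. A gap that does not close

The drive conserves the reflection $(-1)^{K_y}$. Let $\mathcal S_+$ be the even part of $\mathcal S$, which contains $\psi_\alpha$.

**Theorem 2.** *There is an absolute constant $g_0>0$ such that, for all $N\ge3$ and $\alpha\in[0,\pi/4]$, the state $\psi_\alpha$ is the only zero mode of $H_\alpha$ in $\mathcal S_+$. All other eigenvalues in $\mathcal S_+$ satisfy*

$$E\ge g_0(1+N\alpha).\tag{9}$$

The proof, in Appendix B, covers every orbital configuration in $\mathcal S_+$. It shows that low-energy states have few highly excited pairs, bounds $H_\alpha$ on such states by a collective SU(2) operator, and removes the remaining orbital degeneracy.

### C. Sweep and fidelity

The gap is smallest for $\alpha\lesssim1/N$, which is a short part of the path. We therefore start slowly and accelerate:

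$$\alpha(t)=\frac{(1-t/T)^{-6}-1}{N}.\tag{10}$$

The sweep stops when $\alpha=\pi/4$, at the time $t_f=T[1-(1+\pi N/4)^{-1/6}]<T$.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $N\ge3$ and $T>0$, evolution under $uH_{\alpha(t)}$ takes $\Psi_x$ to a state obeying*

$$\left\|\psi(t_f)-e^{i\vartheta}\Psi_{\rm NOON}\right\|\le\frac{C\hbar}{uT}\tag{11}$$

*for some phase $\vartheta$. In particular, the infidelity is at most $(C\hbar/uT)^2$.*

The proof is in Appendix C. An infidelity $\varepsilon$ is thus reached in a time $O(\hbar/U\sqrt\varepsilon)$, whatever the number of atoms. Below, $C$ denotes absolute constants that may change from line to line.

The pulse sequence reproduces this evolution to any accuracy. Let $\gamma=N^2u/\hbar$, and freeze $\alpha$ during each cycle. Apart from the kicks, all generators have norm at most $C\hbar\gamma$. Averaging one cycle therefore costs at most $C(\gamma\tau)^2$ in norm, and freezing $\alpha$ costs at most $C\gamma\tau$ over the whole sweep. With kicks of duration $\tau_k$, the total additional error is at most

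$$C\gamma\left[\tau(1+\gamma T)+\tau_k(1+T/\tau)\right].\tag{12}$$

Pulse rates polynomial in $N$ and $1/\varepsilon$ make this negligible without increasing $T$.

### D. Readout

After the interrogation, we run the sweep backward and test whether $K_y=0$, that is, whether no atom is excited along $y$. As in Ref. [2], we neglect the measured rotation during the sweeps. Doing so costs at most $2N|\Omega|T$ in norm.

Put $\phi=\Omega T_{\rm s}$. Up to a global phase and the error (11), the interrogated state is

$$\cos(N\phi)\,\Psi_{\rm NOON}+i\sin(N\phi)\,(\Psi_+-\Psi_-)/\sqrt2.$$

Since $H_\alpha$ is real in the Cartesian Fock basis, the backward propagator is the transpose of the forward one. It returns $\Psi_{\rm NOON}$ to $\Psi_x$ with the same error bound. The second component is odd under reflection and can never have $K_y=0$. The probability of a positive test is therefore

$$p(\phi)=\cos^2(N\phi)+O(\hbar/uT),\tag{13}$$

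uniformly in $N$ and $\phi$.

On $\mathcal S$ we have $|L_z|\le N\hbar$, and $V$ commutes with $L_z$. At fixed $T_{\rm s}$, the error in Eq. (13) is thus a trigonometric polynomial in $\phi$ of degree at most $2N$. By Bernstein's inequality, its derivative is at most $2N$ times its maximum modulus. At the working point $N\phi=\pi/4$, which a known offset rotation can set, $\nu$ repetitions give

$$\delta\Omega=\frac{\sqrt{p(1-p)}}{\sqrt\nu\,T_{\rm s}\,|p'(\phi)|}=\frac{1+O(\hbar/uT)}{2NT_{\rm s}\sqrt\nu}.\tag{14}$$

This is the Heisenberg limit, including preparation and readout errors.

## IV. Conclusion

Harmonic controls cannot turn a p-orbital vortex condensate into a p-orbital NOON state with high fidelity. They can create the NOON state of yrast vortices, which has the same rotation sensitivity. Compared with Ref. [2], the protocol requires no two-mode truncation, applies to every $N\ge3$, and has a proven error bound at a duration independent of $N$.

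Theorems 2 and 3 concern the lossless weak-coupling model (1), starting from $\Psi_+$. We have not estimated corrections of higher order in $1/\omega$. The pulses must remain slow compared with $\omega$, so the required ratio $\hbar\omega/U$ grows with $N$. Our constants are not optimized and are too crude to predict laboratory times at $N\approx10$. Whether a harmonic trap can reach the $\log N/N$ scaling of programmable qubits [7] remains open.

## Appendix A: Proof of Theorem 1

Let $A_\pm=(A_x\mp iA_y)/\sqrt2$. Under the hypotheses, the Hamiltonian is the sum of a quadratic center-of-mass part and a relative part. Since $A_-|N,0\rangle=0$, the evolved state is annihilated by an operator

$$c=\sum_{\sigma=\pm}\left(\mu_\sigma A_\sigma+\nu_\sigma A_\sigma^\dagger\right),\qquad\sum_\sigma|\nu_\sigma|^2=s,\qquad\sum_\sigma|\mu_\sigma|^2=1+s.$$

The fidelity is therefore at most the probability that $X=c^\dagger c$ vanishes in the target state. By the Cauchy–Schwarz inequality, this probability is at most $1-\langle X\rangle^2/\langle X^2\rangle$.

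A polynomial of degree four in $c$ and $c^\dagger$ changes $L_z$ by at most $4\hbar$. For $N\ge3$ it cannot connect $|N,0\rangle$ to $|0,N\rangle$, so the two moments are averages over these two branches.

In $|N,0\rangle$, each atom has one $+$ quantum and no $-$ quantum. With $\zeta_\sigma=\zeta\mu_\sigma^*-\zeta^*\nu_\sigma$, this gives

$$\langle e^{\zeta c^\dagger}e^{-\zeta^*c}\rangle=\left(1-\frac{|\zeta_+|^2}N\right)^Ne^{(|\zeta|^2-|\zeta_+|^2-|\zeta_-|^2)/2}.$$

Through fourth order, this is a Gaussian minus $|\zeta_+|^4/2N$. The coefficient of $|\zeta|^4$ in $|\zeta_+|^4$ is nonnegative. Treating the other branch in the same way, we obtain

$$\langle c^\dagger c\rangle_\pm=x_\pm=|\mu_\pm|^2+2|\nu_\pm|^2+|\nu_\mp|^2,$$
$$\langle c^2\rangle_\pm=w_\pm=3\mu_\pm\nu_\pm+\mu_\mp\nu_\mp,\qquad\langle c^{\dagger2}c^2\rangle_\pm\le2x_\pm^2+|w_\pm|^2.$$

Now $x_++x_-=1+4s$ and $|x_+-x_-|\le1+2s$. Also,

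$$|w_+|^2+|w_-|^2\le10\left(|\mu_+\nu_+|+|\mu_-\nu_-|\right)^2\le10s(1+s).$$

It follows that $\langle X\rangle=\tfrac12+2s$ and

$$\langle X^2\rangle\le\tfrac32+13s+15s^2\le7\left(\tfrac12+2s\right)^2.$$

This proves Eq. (2). ∎

## Appendix B: Proof of Theorem 2

We use the auxiliary operator

$$W=\sum_{i<j}f_{ij},\qquad f=n(n-2).$$

It is nonnegative on bosonic states, commutes with the SU(2) generators, and annihilates every $\Psi_{\mathbf e}$.

### 1. Low-energy states have few highly excited pairs

We claim that a normalized eigenvector $F$ of $H_\alpha$ with eigenvalue $E\le(N-2)/2$ satisfies

$$\langle W\rangle\le CE.\tag{B1}$$

The argument adapts the reduction to few-body terms used in Knabe-type gap estimates [17].

Consider atoms 1, 2, 3, with relative modes $\mathbf d=\mathbf d_{12}$ and $\mathbf w=(\mathbf a_1+\mathbf a_2-2\mathbf a_3)/\sqrt6$. Their total number of quanta $D$ commutes with the pair operators within this triple. Let $\chi$ be a normalized symmetric state of definite $D$.

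Write $h=q+(h-q)$, where $q=n/2-(j/2)\cos2\alpha\ge n/4$ and $\|h-q\|\le1$. Since $\mathbf d_{13}=(\mathbf d+\sqrt3\,\mathbf w)/2$ and $\mathbf d_{23}=(-\mathbf d+\sqrt3\,\mathbf w)/2$,

$$q_{13}+q_{23}=\tfrac12q(\mathbf d)+\tfrac32q(\mathbf w)\ge D/8.$$

This operator commutes with $f_{12}$, and $\|f_{12}\chi\|\le D^2$. Hence

$$\operatorname{Re}\langle(h_{13}+h_{23})\chi,f_{12}\chi\rangle\ge\tfrac D8\langle f_{12}\rangle-2D^2.$$

Symmetry gives $\langle n_{12}\rangle=D/2$, so $\langle f_{12}\rangle\ge D^2/4-D$. For $D\ge88$ this exceeds $D^2/5$, and the right-hand side above is at least $\langle f_{12}\rangle$.

For $D<88$, both $h$ and $f$ are bounded, and Eq. (7) gives $f\le Ch$. By symmetry, $\|h_{13}\chi\|^2$, $\|h_{23}\chi\|^2$, $\|f_{12}\chi\|^2$ and $\langle f_{12}\rangle$ are then all at most $C\langle h_{12}\rangle$. Combining the two cases, every symmetric state satisfies

$$\operatorname{Re}\langle(h_{13}+h_{23})F,f_{12}F\rangle\ge\langle f_{12}\rangle-C\langle h_{12}\rangle.$$

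Now expand $E\langle W\rangle=\operatorname{Re}\langle H_\alpha F,WF\rangle$ as a double sum over pairs. Identical and disjoint pairs give products of commuting nonnegative operators. The overlapping pairs then yield

$$E\langle W\rangle\ge(N-2)\left(\langle W\rangle-CE\right),$$

which proves (B1).

### 2. Reduction to a collective operator

Let $\xi_i$ and $\eta_i$ be two fixed linear combinations of $a_{ix}$ and $a_{iy}$. For $F\in\mathcal S$ we have $\sum_i\xi_iF=\sum_i\eta_iF=0$. The cross terms therefore vanish in the expansion

$$\frac14\sum_{i<j}\|(\xi_i-\xi_j)(\eta_i-\eta_j)F\|^2=\frac N4\sum_i\|\xi_i\eta_iF\|^2+\frac14\Big\|\sum_i\xi_i\eta_iF\Big\|^2+\frac18\sum_{i,j}\|(\xi_i\eta_j+\xi_j\eta_i)F\|^2.\tag{B2}$$

Choose $\xi,\eta=\sqrt{\sin\alpha}\,a_x\pm i\sqrt{\cos\alpha}\,a_y$. The last sum, with its prefactor, equals $\langle\mathcal C\rangle/2$, where

$$\mathcal C=\sin^2\!\alpha\,K_x(K_x-1)+\cos^2\!\alpha\,K_y(K_y-1)+\sin\alpha\cos\alpha\,(S^2+S^{\dagger2})$$

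and $S=\sum_ia_{ix}^\dagger a_{iy}$ is the raising operator for $J_x$.

The left-hand side of (B2) is $\sum_{i<j}\langle Z_{ij}^\dagger Z_{ij}\rangle$, with $Z=\sin\alpha\,d_x^2+\cos\alpha\,d_y^2$. For $n\le2$ we have $Z^\dagger Z=2h$. For $n\ge4$ we have $Z^\dagger Z\le n(n-1)\le3f/2$. Hence

$$\mathcal C\le4H_\alpha+3W\quad\text{on }\mathcal S.\tag{B3}$$

### 3. Gap of the collective operator

Decompose $\mathcal S$ into multiplets of spin $N/2-r$, with $r=0,1,2,\dots$ Represent each multiplet by $M=N-2r$ Schwinger bosons $b_x,b_y$. With $k=b_y^\dagger b_y$, we have $K_y=r+k$ and

$$\mathcal C=B^\dagger B+r(r-1)+2r\left[(M-k)\sin^2\!\alpha+k\cos^2\!\alpha\right],\qquad B=\sin\alpha\,b_x^2+\cos\alpha\,b_y^2.\tag{B4}$$

We first show that $\Xi=B^\dagger B+2k\cos^2\!\alpha$ satisfies, for every $M\ge0$,

$$\Xi+1\ge(1+M\alpha)/9.\tag{B5}$$

For a vector with amplitudes $v_k$,

$$(Bv)_k=\cos\alpha\sqrt{(k+1)(k+2)}\,v_{k+2}+\sin\alpha\sqrt{(M-k)(M-k-1)}\,v_k.$$

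Apply $|z_1+z_2|^2\ge(1-\rho)|z_1|^2+(1-\rho^{-1})|z_2|^2$ with $\rho=(k+3)/(k+2)$, and sum over $k$. This gives the diagonal bound

$$\Xi\ge k\cos^2\!\alpha+\frac{(M-k)(M-k-1)}{k+3}\sin^2\!\alpha.$$

If $M\alpha\le8$, Eq. (B5) is immediate. Otherwise $M>10$. For $k\ge M\alpha/2$, the first term is at least $M\alpha/4$. For $k<M\alpha/2$, we have $(M-k)(M-k-1)\ge M^2/4$, $k+3\le M\alpha$ and $\sin\alpha\ge0.9\alpha$, so the second term is at least $M\alpha/5$. This proves (B5).

There are three cases on $\mathcal S_+$.

- **$r=0$.** Here $k$ is even, and the recursion $Bv=0$ has a unique solution $v_\alpha$ up to normalization. The nonzero eigenvalues of $B^\dagger B$ are eigenvalues of $BB^\dagger$ on $N-2$ bosons, as in the supersymmetric argument of Ref. [14]. On that space, $[b,b^\dagger]=1$ gives $BB^\dagger\ge\Xi+2\ge(1+N\alpha)/9$.
- **$r=1$.** Here $k$ is odd, so $\mathcal C\ge\Xi\ge1$. Thus $\mathcal C\ge(\Xi+1)/2\ge(1+N\alpha)/54$.
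- **$r\ge2$.** Here $\mathcal C\ge\Xi+r(r-1)\ge(1+N\alpha)/9$, because $r(r-1)-1\ge2r\alpha/9$.

The kernel of $\mathcal C$ in $\mathcal S_+$ is therefore $v_\alpha\otimes\mathcal M$. The multiplicity space $\mathcal M$ of spin $N/2$ can be identified with the states of $\mathcal S$ that have $K_y=0$. Off this kernel,

$$\mathcal C\ge(1+N\alpha)/54.\tag{B6}$$

Each $\Psi_{\mathbf e}$ is an SU(2) rotation of $\Psi_x$, and (B3) gives $\mathcal C\psi_\alpha=0$. Hence $\psi_\alpha=v_\alpha\otimes\Psi_x$.

### 4. The remaining orbital degeneracy

Let $G\in\mathcal M$ be normalized, and put $m_i=a_{ix}^\dagger a_{ix}$ and $Q=\sum_im_i(m_i-1)$. With $\xi=\eta=a_x$, the left-hand side of (B2) is $\sum_{i<j}\langle n_{ij}(n_{ij}-1)\rangle$ and the last term is $N(N-1)/2$. Subtracting Eq. (3) gives

$$\langle W\rangle_G\ge\frac N4\langle Q\rangle_G-\frac N2.\tag{B7}$$

Among symmetric Fock states with $N$ quanta, only the pattern $(1,\dots,1)$ has $Q=0$, and only $(2,1,\dots,1,0)$ has $Q=2$. All others have $Q\ge4$.

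Suppose that $G\perp\Psi_x$. Since $A_xG=0$, Eq. (4) shows that $G$ is orthogonal to the first pattern. It is also orthogonal to $A_x^\dagger$ applied to the symmetric state $(1,\dots,1,0)$. That vector is a combination of the first two patterns with nonzero coefficients, so $G$ is orthogonal to both. Thus

$$\langle W\rangle_G\ge N/2\qquad(G\perp\Psi_x).\tag{B8}$$

For $G=\Psi_x$, Eq. (B7) instead gives $\langle Q\rangle\le2$. Since $Q=\sum_i(m_i-1)^2$ on $\mathcal M$, on average at most two atoms lie outside $\mathrm p_x$. An SU(2) rotation gives the corresponding statement for $\Psi_\pm$ in Sec. II C.

### 5. Conclusion of the proof

Let $F\in\mathcal S_+$ be a normalized eigenvector orthogonal to $\psi_\alpha$, with eigenvalue $E$. If $E>(N-2)/2$, Eq. (9) already holds for a suitable $g_0$.

Otherwise, write $F=F_1+F_2$, with $F_1\in v_\alpha\otimes\mathcal M$ and $F_2$ orthogonal to that space. The operator $W$ preserves this splitting, and $F_1\perp v_\alpha\otimes\Psi_x$. Equations (B8) and (B6), followed by (B3) and (B1), give

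$$1=\|F_1\|^2+\|F_2\|^2\le\frac2N\langle W\rangle+\frac{54}{1+N\alpha}\langle\mathcal C\rangle\le\frac{CE}{1+N\alpha}.$$

This excludes $E=0$ and proves Eq. (9). ∎

## Appendix C: Proof of Theorem 3

We work on $\mathcal S_+$, measure time in units of $\hbar/u$, and set $\lambda=\sqrt{1+N\alpha}$ and $\kappa=3\hbar/uT$. Equation (10) becomes $\dot\lambda=\kappa\lambda^{4/3}$, with $\lambda(0)=1$. We may assume $\kappa\le1$, since the claim is otherwise trivial.

### 1. Derivatives along the path

On $n=0$, the derivatives of $h$ vanish. On $n=2$ they are bounded, and $\pm\partial_\alpha h\le h/\ell+\ell$ for any $\ell>0$. On $n\ge4$, they are bounded by $Cn\le Ch$. Summing over pairs, we find for $0<\ell\le1$

$$\pm\partial_\alpha H_\alpha\le C(H_\alpha/\ell+\ell N^2),\qquad\pm\partial_\alpha^rH_\alpha\le C(H_\alpha+N^2)\quad(r=2,3).$$

Take $\ell=\lambda/N$ and use $\alpha=(\lambda^2-1)/N$. The chain rule gives

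$$\pm\partial_\lambda^rH_\alpha\le CY,\qquad Y=H_\alpha+\lambda^2,\qquad r=1,2,3.\tag{C1}$$

Let $\Pi$ be the projector onto $\psi=\psi_\alpha$, and let $R$ be the inverse of $H_\alpha$ on its complement, with $R\psi=0$. Then

$$\Pi=\frac1{2\pi i}\oint\frac{dz}{z-H_\alpha},\qquad R=\frac1{2\pi i}\oint\frac{dz}{z\,(H_\alpha-z)},$$

where the contour is $|z|=g_0\lambda^2/2$. It can be held fixed locally when we differentiate. On this contour, Theorem 2 gives $\|Y^{1/2}(H_\alpha-z)^{-1}Y^{1/2}\|\le C$. Together with (C1), this bounds the resolvent and its first three derivatives by $C/\lambda^2$.

Since $\psi$ is real and normalized, $\langle\psi,\partial_\lambda\psi\rangle=0$ and $\partial_\lambda\psi=(\partial_\lambda\Pi)\psi$. Hence

$$\|\partial_\lambda^r\psi\|\le C,\qquad\|\partial_\lambda^rR\|\le C/\lambda^2,\qquad0\le r\le3.\tag{C2}$$

### 2. Error of the sweep

We use the adiabatic expansion [18] to second order. Define

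$$\chi_1=iR\dot\psi,\qquad\chi_2=iR\dot\chi_1,\qquad\dot\vartheta=\langle\dot\psi,R\dot\psi\rangle,\qquad\Phi=e^{i\vartheta}(\psi+\chi_1+\chi_2),$$

with $\vartheta(0)=0$. We have $H_\alpha\chi_1=i\dot\psi$ and $H_\alpha\chi_2=i(1-\Pi)\dot\chi_1$. Differentiating $\langle\psi,\chi_1\rangle=0$ gives $i\Pi\dot\chi_1=\dot\vartheta\,\psi$. Therefore

$$(i\partial_t-H_\alpha)\Phi=e^{i\vartheta}\left[i\dot\chi_2-\dot\vartheta(\chi_1+\chi_2)\right].\tag{C3}$$

By (C2),

$$\|\chi_1\|\le C\kappa\lambda^{-2/3},\qquad\|\chi_2\|+\|\partial_\lambda\chi_2\|\le C\kappa^2\lambda^{-4/3},\qquad\dot\vartheta\le C\kappa\lambda^{-2/3}\dot\lambda.$$

The right-hand side of (C3) thus has norm at most $C\kappa^2\lambda^{-4/3}\dot\lambda$. Its time integral is at most

$$C\kappa^2\int_1^\infty\lambda^{-4/3}d\lambda=3C\kappa^2,$$

independently of $N$. At both ends of the sweep, $\Phi$ differs from $e^{i\vartheta}\psi$ by at most $C\kappa$. Duhamel's formula now gives Eq. (11). ∎
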